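# New upper bounds for contact numbers of unit ball packings in three dimensions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $C(n)$ be the largest number of touching pairs in a packing of $n$ unit balls in $\mathbb R^3$.

**Previous results.** Bezdek [2] proved $C(n)<6n-0.695\,n^{2/3}$. Bezdek and Reid [3] improved this to
$$C(n)<6n-0.926\,n^{2/3},$$
which is still the upper bound quoted in Strachan's paper [4] of September 2026.

For subsets of lattice packings, the face-centred cubic (fcc) lattice is optimal, and the number of contacts is less than $6n-3.665\,n^{2/3}$ [2, 3]. Strachan [4] raised this constant to $6/\sqrt[6]2=5.345\ldots$ and showed that the fcc maximum is $6n-(6\sqrt[3]2+o(1))n^{2/3}$. Cicalese, Kreutz and Leonardi [5] had found the limiting optimal shapes for the fcc and hexagonal close packings, and shown that fcc is the better of the two.

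**New results.** The main theorem concerns arbitrary packings.

**Theorem 1.** Let $\kappa=\frac43\sqrt[3]{18\pi}=5.117\ldots$. For every $n\ge1$,

- (a) $C(n)<6n-4\,n^{2/3}$;
- (b) $C(n)\le 6n-\kappa\, n^{2/3}+315\,n^{1/3}$.

Together with [4], this gives
$$5.117<\liminf_{n\to\infty}\frac{6n-C(n)}{n^{2/3}}\le\limsup_{n\to\infty}\frac{6n-C(n)}{n^{2/3}}\le6\sqrt[3]2=7.559\ldots$$

The sharp constant for arbitrary packings remains open. We determine it for subsets of *Barlow packings*, that is, close-packed stackings of triangular layers with an arbitrary stacking sequence.

**Theorem 2.** Any $n$ balls of a Barlow packing have at most $6n-6\sqrt[3]2\,n^{2/3}+24\,n^{1/3}$ contacts.

The constant $6\sqrt[3]2$ is best possible by [4], so fcc is asymptotically optimal among all stackings. By the reduction to fcc in [2, 3], the bound also holds for subsets of every lattice packing.

**Method.** As in [2], we enlarge the balls and estimate the exposed part of each enlarged sphere. There are two new ingredients.

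- Proposition 3 is an isoperimetric inequality in which an exposed patch can be charged for its vector area instead of its area. It adapts the Knothe–Gromov transport proof of the isoperimetric inequality. Semidiscrete transport was applied to discrete isoperimetry in [12].
- Proposition 4 bounds the exposed area in terms of the number of contacts. It uses a spherical form of Edelsbrunner's dual complex [13] and the classical accounting of area in excess of equilateral triangles, as in [8].

**Notation and quoted results.** Let $B$ be the closed unit ball and $\mathbb S$ its boundary. For a set, $|\cdot|$ denotes volume or area. Consider a packing of unit balls with centres $c_1,\dots,c_n$. The kissing number is 12, so ball $i$ touches $12-k_i$ others, with $k_i\ge0$. Put
$$D=6n-(\text{number of contacts})=\tfrac12\sum_i k_i .$$

Besides the classical isoperimetric inequalities (spherical, Minkowski and Wulff), we use the following results.

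- **(F1)** If a ball touches twelve others, every further centre is at distance at least $2.52$ from its centre (Hales [7]; see [3, Theorem 5]).
- **(F2)** The Voronoi cell of $c_i$ meets $c_i+\sqrt2B$ in volume at least that of the regular dodecahedron of inradius 1, which exceeds $5.55$ (Hales [7]; see [3, Theorem 7]).
- **(F3)** $\left|\bigcup_i(c_i+2B)\right|\ge\sqrt{32}\,n$ (Bezdek [1] with Hales [6]; see [2, §3.2]).
- **(F4)** Given positive numbers $m_i$ with sum $|B|$, there are reals $z_i$ such that the convex sets $K_i=\{p\in B: p\cdot c_i-z_i\ge p\cdot c_j-z_j\text{ for all }j\}$ have volumes $m_i$ [9].
- **(F5)** Among convex spherical polygons with at most $b$ sides and a given perimeter less than $2\pi$, the regular $b$-gon has the largest area [10, pp. 213–214], [11].

All numerical checks below are evaluations of explicit elementary functions at stated points.

## 2. An isoperimetric inequality for unions of balls

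Fix $r>1$. Let $V_i$ be the intersection of the Voronoi cell of $c_i$ with $c_i+rB$, and put
$$W_i=\{w\in\mathbb S: c_i+rw\in V_i\},\qquad A_i=|W_i|.$$

**Proposition 3.** For all $\lambda_1,\dots,\lambda_n\in[0,1]$,
$$(36\pi)^{1/3}\Big(\sum_i(1-\lambda_i)^{3/2}|V_i|\Big)^{2/3}\le\sum_i r^2A_i\Big(1-\frac{\lambda_iA_i}{4\pi}\Big).\tag{1}$$

*Proof.* By continuity we may assume that all $\lambda_i<1$. Put $v_i=(1-\lambda_i)^{3/2}|V_i|$ and $v=\sum v_i$. Take the sets $K_i$ of (F4) with $|K_i|=|B|v_i/v$, and let $h_i$ be their support functions.

Let $a_{ij}=a_{ji}$ be the area of $V_i\cap V_j$, and let $e_{ij}$ be the unit vector from $c_i$ towards $c_j$. Define
$$S_i=\sum_{j\ne i}a_{ij}h_i(e_{ij}).$$
For $p\in K_i$ and $q\in K_j$ we have $p\cdot(c_j-c_i)\le z_j-z_i\le q\cdot(c_j-c_i)$. Thus $h_i(e_{ij})+h_j(e_{ji})\le0$, and so $\sum_iS_i\le0$.

We bound $S_i$ below in two ways. Minkowski's inequality gives $\int_{\partial V_i}h_i(\nu)\ge3|V_i|^{2/3}|K_i|^{1/3}$, where $\nu$ is the outer unit normal. Since $h_i\le1$ on $\mathbb S$,
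$$S_i\ge3|V_i|^{2/3}|K_i|^{1/3}-r^2A_i.\tag{2}$$

Next let $N_i=r^2\int_{W_i}w\,dw$. Since $\int_{\partial V_i}\nu=0$, we have $\sum_ja_{ij}e_{ij}=-N_i$. Any $p\in K_i$ therefore gives $S_i\ge-p\cdot N_i\ge-\|N_i\|$. Among subsets of $\mathbb S$ of area $A$, the integral of a coordinate function is largest for a cap, where it equals $A(1-A/4\pi)$. Hence
$$S_i\ge-r^2A_i(1-A_i/4\pi).\tag{3}$$

Add $1-\lambda_i$ times (2) to $\lambda_i$ times (3), and sum over $i$. Since
$$3(1-\lambda_i)|V_i|^{2/3}|K_i|^{1/3}=(36\pi)^{1/3}v_i\,v^{-1/3},$$
the result is (1). ∎

## 3. The area left uncovered by separated caps

From now on,
$$r=\tfrac74,\qquad t=\arccos\tfrac1r\approx0.962551,\qquad\Delta=3\arccos\tfrac13-\pi\approx0.551286.$$
Here $\Delta$ is the area of the equilateral spherical triangle of side $\pi/3$. Put $\bar X_k=4\pi-(20-2k)\Delta$, and define $\bar Y_k$ and $\bar A_k$ by the following table.

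| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $\bar X_k\approx$ | 2.64323 | 3.74580 | 4.84837 | 5.95094 | 7.05351 | 8.15609 | 9.25866 |
| $\bar Y_k$ | 7/4 | 15/8 | 15/8 | 7/4 | 3/2 | 1 | 3/4 |
| $\bar A_k$ | 0.5105 | 1.0691 | 1.6991 | 2.4006 | 3.1735 | 4.0892 | 4.8621 |

**Proposition 4.** Let $1\le k\le7$, and let $E\subset\mathbb S$ consist of $12-k$ points at mutual spherical distances at least $\pi/3$. Then the set $U=\{w\in\mathbb S:w\cdot e<1/r\text{ for all }e\in E\}$ satisfies
$$|U|\le(\bar X_k-\bar Y_k)/r\le\bar A_k.$$

We need a classical lemma of L. Fejes Tóth, and include a proof.

**Lemma 5.** A spherical triangle $T$ with sides at least $\pi/3$ and circumradius $R\le\pi/3$ has area at least $\Delta$.

*Proof.* Let $p,q,z\ge1$ be the chord lengths, and let $\omega$ be the angle opposite $z$ in the planar triangle they form. The solid angle formula gives
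$$\cot\frac{|T|}2=\frac{(8-p^2-q^2-z^2)\tan R}{pqz}=\frac{\tan R}{z}\Big(\frac{8-2z^2}{pq}-2\cos\omega\Big).$$
Move the vertex opposite $z$ along the circumcircle, away from the midpoint of its arc, until $\min(p,q)=1$. This decreases $pq$, and hence $|T|$. Repeat with the unit chord held fixed.

We may therefore assume $p=q=1$. With $u=\cot^2R$ we then have $z^2=3-u$ and $\frac13\le u\le2$. Consequently
$$\cot^2\frac{|T|}2=\frac{(3+u)^2}{u(3-u)}\le\frac{25}2=\cot^2\frac\Delta2,$$
because the inequality is equivalent to $(3u-1)(u-2)\le0$. ∎

### Proof of Proposition 4

The set $U$ is the complement of the closed caps of radius $t$ centred at the points of $E$. We may assume that no two bounding circles are tangent and no three are concurrent. Indeed, this holds for every $r<7/4$ close enough to $7/4$, and decreasing $r$ enlarges $U$. All numerical comparisons below have a positive margin and so persist for such $r$. We then let $r\uparrow7/4$.

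Now $\partial U$ consists of disjoint simple closed curves, made of circular arcs that meet at *corners*. Call the components of $U$ *holes*.

**Step 1: a tiling.** Consider the convex body $\operatorname{conv}(E\cup r^{-1}B)$. Its face with outer normal $w\in\mathbb S$ is as follows.

- If $w\in U$, it is the point $w/r$.
- If $w\in\partial U$, it is the convex hull of $w/r$ and the one or two points of $E$ at distance $t$ from $w$.
- Otherwise, it is the convex hull of the points of $E$ nearest to $w$. These are at distance less than $t$ from $w$.

Project the faces radially and triangulate those of the last kind. This tiles $\mathbb S$ by:

- the holes;
- a sector of radius $t$ over each boundary arc, with apex in $E$;
- an isosceles triangle at each corner, with legs of length $t$ and base joining two points of $E$;
- some number $f$ of triangles with vertices in $E$ and circumradius less than $t$.

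The last $f$ triangles each have area at least $\Delta$, by Lemma 5.

Fix a hole, with area $A$, Euler characteristic $\chi\le1$ and $b$ corners. Let $P$ be its union with its closed sectors and isosceles triangles, and let $\Theta$ be the sum of its sector angles. Write $2s_1,\dots,2s_b$ for the base lengths, so that $\pi/6\le s_j\le t$. The base angles $\phi_j=\phi(s_j)$ and apex angles $\gamma_j=\gamma(s_j)$ are given by
$$\phi(s)=\arccos\frac{\tan s}{\tan t},\qquad\gamma(s)=2\arcsin\frac{\sin s}{\sin t}.$$

The exterior angle of the hole at corner $j$ is $\gamma_j$. The Gauss–Bonnet formula and addition of areas give
$$A-\Theta\cos t+\sum\gamma_j=2\pi\chi,\tag{4}$$
$$|P|=A+(1-\cos t)\Theta+\sum(2\phi_j+\gamma_j-\pi).\tag{5}$$
Hence $\Theta+2\sum\phi_j=|P|+\pi(b-2\chi)$. Summing the angles of all tiles at the points of $E$ now gives
$$2\pi(12-k)=4\pi+\pi f+\pi\sum_{\text{holes}}(b-2\chi).$$

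For each hole define
$$X=|P|-(b-2\chi)\Delta,\qquad Y=X-rA.$$
Since $\sum|P|\le4\pi-f\Delta$, we obtain
$$\sum_{\text{holes}}X\le\bar X_k.\tag{6}$$

Put $\rho=\bar Y_k/\bar X_k$, which is less than $2/3$. It suffices to prove that every hole satisfies
$$Y\ge\rho X,\tag{7}$$
for then $r|U|=\sum(X-Y)\le(1-\rho)\bar X_k=\bar X_k-\bar Y_k$.

**Step 2: a formula for $Y$.** Let $\psi(s)=2\phi(s)+r\gamma(s)-\pi-\Delta$. Differentiation gives
$$\psi'(s)=2\sqrt{r^2-\sec^2s}.$$
Thus $\psi$ is increasing and concave on $[\pi/6,t]$. Its end values are
$$\psi_0=\psi(\pi/6)\approx0.914278,\qquad\psi_1=\psi(t)=(r-1)\pi-\Delta\approx1.804909.$$
Eliminating $\Theta$ from (4) and (5) yields
$$Y=\sum_{j=1}^b\psi(s_j)-2\chi\psi_1.\tag{8}$$

A boundary curve with fewer than three corners bounds a single cap or a union of two caps. Such a region contains no further cap, because each cap covers less than half of any other bounding circle. There are at least five caps, so a hole with at most two boundary curves has $b\ge3$.

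By (8), we therefore have $Y>15/8$ in each of the following cases:

- $\chi\le-1$, where $Y\ge2\psi_1$;
- $\chi=0$, where $Y\ge3\psi_0$;
- $\chi=1$ and $b\ge6$, where $Y\ge6\psi_0-2\psi_1>1.8758$.

Call the remaining holes *exceptional*. They have $\chi=1$ and $b\in\{3,4,5\}$.

**Step 3: small exceptional holes.** The function $s=\arcsin(\sin t\,\sin\frac\gamma2)$ is concave in $\gamma\in[0,\pi]$. Hence $\psi$ is also concave as a function of $\gamma$. With $\gamma_0=\gamma(\pi/6)\approx1.310284$, this gives
$$\psi(s_j)\ge\psi_0+\mu(\gamma_j-\gamma_0),\qquad\mu=\frac{\psi_1-\psi_0}{\pi-\gamma_0}\approx0.486336.$$

The hole has perimeter $\Theta\sin t$, which is at least $\sqrt{A(4\pi-A)}$ by the spherical isoperimetric inequality. By (4),
$$\sum\gamma_j\ge2\pi-A+\cot t\,\sqrt{A(4\pi-A)}.$$
Using (8), $b\ge3$ and $\psi_0-\mu\gamma_0=\psi_1-\mu\pi\approx0.27704$, we get
$$Y\ge g(A):=0.277-0.487A+0.338\sqrt{A(4\pi-A)}.$$

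The function $g$ is concave, and $g(0.2)>0.711$. Checking the endpoints of each interval gives two conclusions.

- If $A\le0.2$, then $Y\ge3.5A$. So $Y\ge\frac23X>0$, and (7) holds.
- If $0.2\le A\le4\pi$, then $X\ge rA+g(A)>1.06$.

In particular every hole has $X>0$, so (6) gives $X\le\bar X_k$ for every hole. Thus (7) holds whenever $Y\ge\bar Y_k$.

Suppose from now on that some hole violates (7). It must be exceptional and satisfy
$$1.06<X\le\bar X_k,\qquad Y<\rho X\le\bar Y_k.$$
Also $(k,b)\ne(7,5)$, since $5\psi_0-2\psi_1>3/4$.

**Step 4: the polygon around the hole.** Let $L=2\sum s_j$. Concavity of $\psi$ and (8) give
$$L\le\frac{b\pi}3+\frac{2t-\pi/3}{\psi_1-\psi_0}\,(Y+2\psi_1-b\psi_0).$$
Rounding the coefficients up, we have for $y\ge0$
$$Y\le y\ \Longrightarrow\ L\le\ell_b(y):=0.9858\,y+3.5583+0.146\,b.\tag{9}$$
For $y\le15/8$ we have $\ell_b(y)<2\pi$. In particular $L<2\pi$.

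The bases of the isosceles triangles form a closed polygonal path of length $L$ that contains $\partial P$. As $L<2\pi$, this path lies in an open hemisphere. Its convex hull $Q$ has at most $b$ sides and perimeter at most $L$. The complement of $Q$ is connected and misses $\partial P$, so $Q$ contains either $P$ or its complement.

By (F5), $\min(|P|,4\pi-|P|)$ is therefore at most the area $S$ of the regular $b$-gon of perimeter $L$. That area satisfies $\cos\frac L{2b}\cos\frac{2\pi-S}{2b}=\cos\frac\pi b$. Hence
$$\cos\frac L{2b}\,\cos\frac{2\pi-|P|}{2b}\le\cos\frac\pi b.$$

On the rectangle $0\le x\le\bar X_7$, $0\le y\le15/8$, define
$$F_b(x,y)=\cos\frac{\ell_b(y)}{2b}\,\cos\frac{2\pi-x-(b-2)\Delta}{2b}-\cos\frac\pi b.$$
Since $|P|=X+(b-2)\Delta$, we have shown that
$$F_b(X,y)>0\ \Longrightarrow\ L>\ell_b(y).\tag{10}$$
By (9) and (10), our hole satisfies $F_b(X,\rho X)\le0$.

The function $F_b$ decreases in $y$. The set $\{F_b>0\}$ is convex, because $\log\cos$ is concave on $(-\pi/2,\pi/2)$. The values of $1000F_b$, to one decimal place, are as follows.

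| $(x,y)$ | $b=3$ | $b=4$ | $b=5$ |
|---|---|---|---|
| $(1.06,\ 0.71)$ | 4.7 | 8.5 | 13.8 |
| $(2.55,\ 1.69)$ | 6.2 | 0.6 | 1.1 |
| $(\bar X_2,\bar Y_2)$ | 31.4 | 13.6 | 5.3 |
| $(\bar X_3,\bar Y_3)$ | 55.8 | 24.7 | 8.3 |
| $(\bar X_4,\bar Y_4)$ | 78.4 | 32.3 | 8.4 |
| $(\bar X_5,\bar Y_5)$ | 97.0 | 35.2 | 4.7 |
| $(\bar X_6,\bar Y_6)$ | 120.3 | 39.6 | 1.9 |
| $(\bar X_7,\bar Y_7)$ | 86.1 | 8.2 | not needed |

We have $1.06\rho<0.71$. For $k\ge2$, the table and convexity therefore give $F_b(x,\rho x)>0$ for all $x\in[1.06,\bar X_k]$. This is a contradiction.

**Step 5: the case $k=1$.** Here $2.55\rho<1.69$, so the same argument excludes $X\le2.55$. On $[2.55,\bar X_1]$ the function $F_b(x,1.69)$ is increasing, and hence positive. By (10), $L>\ell_b(1.69)$.

Since $\psi$ is increasing, $\sum\psi(s_j)$ is at least its minimum on the polytope
$$\Big\{s\in[\pi/6,t]^b:\ 2\sum s_j=\ell_b(1.69)\Big\}.$$
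By concavity the minimum is attained at a vertex, where all but at most one of the coordinates equal $\pi/6$ or $t$. Up to order there is only one vertex for each $b$, and (8) gives the following bounds.

| $b$ | vertex | lower bound for $Y$ |
|---|---|---|
| 3 | $(t,t,s)$ with $s>0.906$ | $\psi(0.906)>1.753$ |
| 4 | $(\frac\pi6,\frac\pi6,t,s)$ with $s>0.894$ | $2\psi_0-\psi_1+\psi(0.894)>1.760$ |
| 5 | $(\frac\pi6,\frac\pi6,\frac\pi6,\frac\pi6,s)$ with $s>0.882$ | $4\psi_0-2\psi_1+\psi(0.882)>1.766$ |

Each bound contradicts $Y<\bar Y_1=7/4$. This proves (7), and with it Proposition 4. ∎

## 4. Proof of Theorem 1

If $w\in W_i$ and ball $j$ touches ball $i$, then $w\cdot e_{ij}\le1/r$. The contact directions at $c_i$ are at mutual distances at least $\pi/3$. Proposition 4 thus gives
$$A_i\le\bar A_{k_i}\qquad\text{when }1\le k_i\le7.$$

If $k_i=0$, then $W_i$ is empty, as in [2, 3]. Indeed, for $w\in W_i$ the point $c_i+(4/r)w$ would be at distance at least 2 from all twelve neighbours. Its distance from $c_i$ would be $16/7\in(2,2.52)$, contrary to (F1). So in this case $A_i=0$, and by convexity $V_i$ is the whole Voronoi cell.

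**Proof of (b).** For $k=1,\dots,6$, the numbers $r^2\bar A_k(1-\bar A_k/4\pi)$ are less than
$$1.4999,\quad2.996,\quad4.49995,\quad5.948,\quad7.265,\quad8.449,$$
respectively. Each is less than $3k/2$. The function $r^2A(1-A/4\pi)$ increases on $[0,2\pi]$, and it never exceeds $\pi r^2<\frac32\cdot7$. Hence every ball satisfies
$$r^2A_i(1-A_i/4\pi)\le\tfrac32k_i.$$

In (1), take $\lambda_i=0$ if $k_i=0$ and $\lambda_i=1$ otherwise. The right side is then at most $3D$.

The Voronoi cells truncated at radius 2 tile $\bigcup(c_i+2B)$, and at most $2D$ indices have $k_i>0$. By (F3),
$$\sum_{k_i=0}|V_i|\ge\sqrt{32}\,n-\frac{32\pi}3\cdot2D\ge\sqrt{32}\,(n-12D).$$
Since $(36\pi\cdot32)^{1/3}=3\kappa$, inequality (1) gives
$$D\ge\kappa\,\max(n-12D,0)^{2/3}\ge\kappa n^{2/3}\Big(1-\frac{12D}n\Big).$$
If $D\ge\kappa n^{2/3}$ there is nothing to prove. Otherwise the last inequality gives $D\ge\kappa n^{2/3}-12\kappa^2n^{1/3}$, and $12\kappa^2<315$. ∎

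**Proof of (a).** We prove $D>4n^{2/3}$ by induction on $n$. The cases $n\le2$ are clear.

For $n\ge3$ we have $4n^{2/3}-4(n-1)^{2/3}<2$. Deleting a ball with at most four contacts lowers $D$ by at least 2, so the induction hypothesis settles any packing with such a ball. We may therefore assume that all $k_i\le7$.

We choose $\lambda_i$ so that
$$(1-\lambda_i)^{3/2}|V_i|\ge5.55,\qquad r^2A_i\Big(1-\frac{\lambda_iA_i}{4\pi}\Big)\le1.89\,k_i.\tag{11}$$

If $r^2A_i\le1.89k_i$, take $\lambda_i=0$ and use (F2). By the table of $\bar A_k$, this covers every ball with $k_i\le4$.

Otherwise $k_i\in\{5,6,7\}$ and $A_i>1.89k_i/r^2$. The cell $V_i$ contains $c_i+B$ and the cone from $c_i$ over $c_i+rW_i$. Hence
$$|V_i|\ge\frac{4\pi}3+\frac{r^3-1}3A_i.$$
If $k_i=5$, this gives $|V_i|>8.67$, and we take $\lambda_i=1/4$. If $k_i\in\{6,7\}$, it gives $|V_i|>9.56$, and we take $\lambda_i=3/10$. In both cases the first inequality of (11) holds.

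For these $\lambda_i$, the left side of the second inequality increases with $A_i$. At $A_i=\bar A_5,\bar A_6,\bar A_7$ it is less than $9.11$, $11.31$, $13.17$. The corresponding right sides are $9.45$, $11.34$, $13.23$. This proves (11).

Now (1) gives
$$3.78\,D\ge(36\pi)^{1/3}(5.55\,n)^{2/3}>15.15\,n^{2/3},$$
so $D>4n^{2/3}$. ∎

## 5. Proof of Theorem 2

Rescale so that touching centres are at distance 1. Let the consecutive layers contain $n_1,\dots,n_m$ of the chosen centres, and put $n_{m+1}=0$.

**Counting by layers.** In layer $j$, *mark* the lattice triangles on which the sites of layer $j+1$ rest. These are all the triangles of one of the two orientations. Each lattice edge lies in one marked triangle, and each lattice point lies in three.

Let $u_i$ count the marked triangles with exactly $i$ chosen vertices. Then $3n_j=u_1+2u_2+3u_3$, and the layer has $u_2+3u_3=3n_j-u_1-u_2$ internal contacts.

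For $\theta\in[0,3]$ put
$$x(\theta)=1+\tfrac13\min(2\theta,3-\theta),\qquad y(\theta)=1+\tfrac13\min(\theta,6-2\theta).$$
Since $i\le\theta+\max(i-\theta,0)$, the number of contacts between layers $j$ and $j+1$ is at most
$$\theta n_{j+1}+\sum_i\max(i-\theta,0)\,u_i=\theta n_{j+1}+(3-\theta)n_j-(x-1)u_1-(y-1)u_2.$$
So for any $\theta_1,\dots,\theta_m\in[0,3]$, with $\theta_0=0$,
$$D\ge\sum_jT_j,\qquad T_j=(\theta_j-\theta_{j-1})n_j+x(\theta_j)u_1^{(j)}+y(\theta_j)u_2^{(j)}.\tag{12}$$
Letting $\theta$ jump from 0 to 3 at index $j$ shows that $D\ge3n_j$ for every $j$.

Define $w(\theta)>0$ by $w^2=(4xy-x^2-y^2)/2$. Then $w(3-\theta)=w(\theta)$, and
$$w^2=1+\theta+\tfrac16\theta^2\ \text{ on }[0,1],\qquad w^2=\tfrac94-\tfrac13\big(\theta-\tfrac32\big)^2\ \text{ on }[1,2].$$
It follows that $1\le w\le\frac32$, that $w$ is $\frac12$-Lipschitz, and that $\int_0^33w^2\,d\theta=16$.

**A planar inequality.** We claim that every nonempty layer satisfies
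$$xu_1+yu_2\ge w\big(\sqrt{12n_j}-1\big).\tag{13}$$

In each lattice triangle with one or two chosen vertices, join the midpoints of the two edges that have exactly one chosen end. These segments have length $\frac12$ and form disjoint simple closed polygons.

Consider an outermost polygon, enclosing $N\ge1$ lattice points. For $i=1,2$, suppose it crosses $p_i$ marked and $q_i$ unmarked triangles with $i$ chosen vertices. Marked and unmarked triangles alternate along it, so $p_1+p_2=q_1+q_2$. The crossed lattice edge, directed outwards, turns by $\pi/3$ at a triangle with $i=1$ and by $-\pi/3$ at one with $i=2$. So $p_1+q_1-p_2-q_2=6$. Therefore $q_2=p_1-3$ and $q_1=p_2+3$.

The six possible outer normals fall into two alternating triples. The total side lengths belonging to these triples are
$$\tfrac12(p_1+q_2)=p_1-\tfrac32,\qquad\tfrac12(p_2+q_1)=p_2+\tfrac32.$$
A triangle with $0,1,2,3$ enclosed vertices has the fraction $0,\frac14,\frac34,1$ of its area enclosed. The polygon thus has area $\frac{\sqrt3}2(N-\frac14)$.

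The equiangular hexagon with support numbers alternately $x$ and $y$ has area $2\sqrt3\,w^2$. The planar Wulff inequality for this hexagon gives
$$x\big(p_1-\tfrac32\big)+y\big(p_2+\tfrac32\big)\ge w\sqrt{12N-3}.$$
Since $|x-y|\le\frac13$ and $w\ge1$, it follows that $xp_1+yp_2\ge w(\sqrt{12N}-1)$. The function $\sqrt{12N}-1$ is increasing and subadditive for $N\ge1$. Summing over the outermost polygons proves (13).

**Choice of the $\theta_j$.** Define them successively by
$$\int_{\theta_{j-1}}^{\theta_j}3w^2\,d\theta=\frac{16n_j}n.$$
Put $\delta_j=\theta_j-\theta_{j-1}$ and $\sigma=6\sqrt[3]2=3\sqrt[3]{16}$. Note that $\sum\delta_j=3$.

If $n_j\le n^{2/3}/10$, then $T_j\ge(\sqrt{12}-1)\sqrt{n_j}\ge\sigma n_jn^{-1/3}$. This follows from (13), and is trivial for an empty layer.

There are at most $10n^{1/3}$ other layers. For each of them choose $\xi\in[\theta_{j-1},\theta_j]$ with $3\delta_jw(\xi)^2=16n_j/n$. Then $w(\theta_j)\ge w(\xi)-\delta_j/2$. By (13) and the arithmetic–geometric mean inequality for three terms,
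$$T_j\ge\delta_jn_j+2w(\xi)\sqrt{3n_j}-\delta_j\sqrt{3n_j}-\tfrac32\ \ge\ \sigma n_jn^{-1/3}-\delta_j\sqrt D-\tfrac32.$$

Summing in (12) gives
$$D\ge\sigma n^{2/3}-3\sqrt D-15\,n^{1/3}.$$
Either $D\ge\sigma n^{2/3}$, or $3\sqrt D<9n^{1/3}$. In both cases $D\ge\sigma n^{2/3}-24n^{1/3}$. ∎
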